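# Cliques versus a forbidden cycle: the Constructor–Blocker game and the girth problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang and Yan showed that the Constructor–Blocker score $g(n,K_3,C_{2k})$ lies, up to constants, between $\mathrm{ex}(n,\{C_4,C_6,\dots,C_{2k}\})$ and $\mathrm{ex}(n,C_{2k})$. These bounds were known to match only for $k=2,3,5$. We prove that the lower bound gives the correct order for every $k$, and we extend this to odd cycles and to larger cliques. The main tool is that every $C_\ell$-free graph with $t$ triangles has a subgraph of girth greater than $\ell$ with $\Omega_\ell(t)$ edges. This also closes the corresponding gap for the generalized Turán number $\mathrm{ex}(n,K_3,C_\ell)$. Finally, we show that for large $n$ Constructor can build a $K_r$ while avoiding $C_\ell$ if and only if $\ell\ge 2r-2$.

## 1. Introduction

In the Constructor–Blocker game of Patkós, Stojaković and Vizer [15], two players alternately claim edges of $K_n$. Constructor moves first and must keep her graph $F$-free. She wants to maximize the number of copies of $H$ in her graph, and Blocker wants to minimize it. The number of copies under optimal play is $g(n,H,F)$. It is at most $\mathrm{ex}(n,H,F)$, the maximum number of copies of $H$ in an $F$-free graph on $n$ vertices.

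Throughout, $r\ge3$ and $\ell\ge4$ are fixed, $k=\lfloor \ell/2\rfloor$, and $\mathcal C_{\le 2k}=\{C_4,C_6,\dots,C_{2k}\}$. Implicit constants depend only on $r$ and $\ell$.

### Previous results

The best known bounds for triangles are
$$\Omega\big(\mathrm{ex}(n,\mathcal C_{\le2k})\big)\le g(n,K_3,C_\ell)\le \mathrm{ex}(n,K_3,C_\ell)\le O\big(\mathrm{ex}(n,C_{2k})\big).\tag{1}$$
For the game, (1) is due to Balogh, Chen and English [2] when $\ell$ is odd, and it is the main theorem of Wang and Yan [16] when $\ell$ is even.

The gap in (1) is inherited from the static problem. There the bounds come from work of Győri and Li [11], Alon and Shikhelman [1], Füredi and Özkahya [8], and Gishboliner and Shapira [10]. The two ends of (1) are known to have the same order only for $k\in\{2,3,5\}$; see [5].

For larger cliques, Gerbner, Methuku and Vizer [9] showed that $\mathrm{ex}(n,K_r,C_\ell)=O(n^{1+1/k})$. Wang and Yan proved that $g(n,K_r,C_{2k})=0$ for $k\ge3$ and $r\ge 2k-1$. They asked for the order of $g(n,K_r,C_{2k})$ when $k\ge4$ and $3\le r\le 2k-2$.

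### New results

**Theorem 1.** *If $\ell\ge 4r-9$, and in particular if $r=3$ and $\ell\ge4$ is arbitrary, then*
$$g(n,K_r,C_\ell)=\Theta\big(\mathrm{ex}(n,K_r,C_\ell)\big)=\Theta\big(\mathrm{ex}(n,\mathcal C_{\le 2k})\big).$$

This closes the gap in (1) for every $\ell$. In particular, $g(n,K_3,C_{2k})=\Theta(n^{1+1/k})$ holds *if and only if* Erdős's girth conjecture holds for $k$. Benson's graphs [3] give new explicit orders: $g(n,K_4,C_7)=\Theta(n^{4/3})$, and each of $g(n,K_4,C_{10})$, $g(n,K_4,C_{11})$ and $g(n,K_5,C_{11})$ is $\Theta(n^{6/5})$.

A *Berge cycle* of length $j\ge2$ in a hypergraph consists of distinct vertices $v_i$ and distinct hyperedges $e_i\supseteq\{v_i,v_{i+1}\}$, for $i\in\mathbb Z_j$. Let $h_q(n,\ell)$ be the maximum number of edges in a $q$-uniform hypergraph on $n$ vertices with no Berge cycle of length at most $\ell$. Passing to a bipartite subgraph shows that
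$$h_2(n,\ell)=\Theta(\mathrm{ex}(n,\mathcal C_{\le2k})).$$
The standard deletion argument, with edge probability $\varepsilon n^{1-q+1/(\ell-1)}$, gives
$$h_q(n,\ell)=\Omega_{q,\ell}\big(n^{1+1/(\ell-1)}\big).\tag{2}$$

**Theorem 2.**

*(a) If $\ell\le 2r-3$, then $g(n,K_r,C_\ell)=0$ for every $n$.*

*(b) If $\ell\ge 2r-2$, then $g(n,K_r,C_\ell)=\Omega(h_R(n,\ell))$, where $R=3\cdot 6^{r-2}$. In particular, the score is superlinear.*

So for large $n$ we have $g(n,K_r,C_{2k})=0$ exactly when $r\ge k+2$. The previously known range was $r\ge2k-1$.

The upper bounds in Theorem 1 come from the following static result.

**Theorem 3.**

*(a) Every $C_\ell$-free graph with $t$ copies of $K_r$ has a subgraph of girth greater than $\ell$ with $\Omega(t)$ edges.*

*(b) If $\ell\ge 2r-1$, then $\mathrm{ex}(n,K_r,C_\ell)=\Theta(h_2(n,\ell))$.*

*(c) If $r<\ell\le 2r-2$, then $\mathrm{ex}(n,K_r,C_\ell)=\Theta(h_r(n,\ell))$.*

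For $\ell\le r$ we trivially have $\mathrm{ex}(n,K_r,C_\ell)=0$. Part (a) is false for $r=2$: Conlon, Mulrenin and Pohoata [5] found $C_{10}$-free graphs in which every subgraph with a constant proportion of the edges contains a $C_8$.

We do not determine the order of the game score when $2r-2\le\ell\le 4r-10$. In that range we show that it lies between $\Omega(h_R(n,\ell))$ and $O(h_2(n,\ell))$. We also make no progress on the girth conjecture itself.

## 2. From cliques to large girth

Call a family $\mathcal F$ of cliques in a graph $G$ *admissible* if it is of one of two types.

* **(L)** Its members are pairwise edge-disjoint cliques, each with between $3$ and $r$ vertices.
* **(B)** Its members are triangles, each with a distinguished edge called its *spine*. An edge lying in two members is the spine of both. The ends of each spine have at least $\ell$ common neighbours in $G$.

Let $G_{\mathcal F}$ be the union of the members. In type (L), a *cell* is a member. In type (B), a *cell* is the union of all members with a given spine. In both types the cells partition $E(G_{\mathcal F})$.

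A cycle of $G_{\mathcal F}$ is *essential* if it is not contained in one cell. Every subfamily $\mathcal F'$ is admissible, and a cycle of $G_{\mathcal F'}$ is essential for $\mathcal F'$ exactly when it is essential for $\mathcal F$.

Two distinct edges are *partners* if they lie in a common member. A path is *reduced* if no two of its edges are partners. We will use the following observation.

> $(*)$ A reduced path inside one cell has at most two edges. If it has two, then $\mathcal F$ has type (B) and neither end of the path lies on the spine of the cell.

Indeed, in type (L) any two edges of a cell are partners. In type (B), the spine is a partner of every other edge of its cell, and the two edges of the cell at a vertex off the spine are partners.

**Lemma 4.** *Let $C$ be a shortest essential cycle of an admissible family, and let $j$ be its length.*

*(a) No two edges of $C$ are partners.*

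*(b) For every integer $0\le x\le\min\{j-3,\ell-j\}$, the graph $G$ has a cycle of length $j+x$ that shares an edge with $C$.*

*Proof.* A chord of $C$ in $G_{\mathcal F}$ would split $C$ into two shorter cycles. Both would lie in the cell of the chord, and then so would $C$. Hence $C$ has no chord in $G_{\mathcal F}$.

It follows that no member contains three vertices of $C$. For $j\ge4$ this would give a chord, and for $j=3$ it would put $C$ in a cell. This proves (a).

For (b) we may assume $j\ge4$. For each edge $e$ of $C$, choose a member $T_e$ containing $e$ and a vertex $a_e$ of $T_e$ outside $e$. Then $a_e\notin V(C)$.

Suppose $a_e=a_{e'}=a$ with $e\ne e'$. If $e$ and $e'$ are disjoint, let $Q$ be the shorter of the two paths forming $C-e-e'$. Then $Q$ and $a$ form a cycle of length at most $(j+2)/2<j$, so this cycle lies in one cell. It uses an edge of $T_e$ and an edge of $T_{e'}$, so the cell contains the reduced path $eQe'$. That path has at least three edges, contradicting $(*)$.

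Therefore $e=zv$ and $e'=vz'$ are consecutive. The distinct members $T_e$ and $T_{e'}$ share the edge $av$, so $av$ is a spine. Since $j\ge4$, no three edges of $C$ pairwise meet. Thus no vertex is chosen more than twice.

We can now lengthen $C$ by two kinds of operation.

1. For each chosen vertex $a$, take one edge $e=zv$ with $a_e=a$ and replace it by the path $zav$.
2. If $a$ was chosen twice, for $zv$ and $vz'$, then also replace the spine $av$ by a path $aqv$ with $q$ off the current cycle.

There are $j$ operations in all, and each adds one to the length. Perform $x$ of them, using the second kind only after the first kind is exhausted. A suitable $q$ always exists, because the current cycle has fewer than $\ell$ vertices. At most $x<j$ edges of $C$ are lost. ∎

The next proof glues short cycles along edges, an idea used by Kühn and Osthus [13]. Gluing $j$-cycles reaches only one residue class of lengths modulo $j-2$. Lemma 4(b) supplies the other classes.

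**Lemma 5.** *If $G$ is $C_\ell$-free, then every admissible family $\mathcal F$ has a subfamily of size $\Omega(|\mathcal F|)$ with no essential cycle of length at most $\ell$.*

*Proof.* Fix $3\le j\le\ell$ and suppose $\mathcal F$ has no essential cycle shorter than $j$. It suffices to find a subfamily of size $\Omega(|\mathcal F|)$ with no essential $j$-cycle, since we can then take $j=3,\dots,\ell$ in turn.

Start with $H=G_{\mathcal F}$. Call $e\in E(H)$ *removable* if some set $S_e$ of at most $4\ell^2$ other edges meets every essential $j$-cycle of $H$ through $e$. While a removable edge $e$ exists, record $S_e$ and delete $e$ from $H$. The words "essential", "partner" and "cell" continue to refer to $\mathcal F$.

*We claim that every edge is eventually deleted.* Suppose instead that the process stops with $E(H)\neq\emptyset$, and let $uv\in E(H)$. As $uv$ is not removable, we can greedily find $4\ell$ essential $j$-cycles of $H$ through $uv$ that are otherwise edge-disjoint. By Lemma 4(a), they give $4\ell$ edge-disjoint reduced $u$–$v$ paths of length $j-1$.

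No vertex $w\ne u,v$ lies on five of these paths. Otherwise, by the symmetry between $u$ and $v$, we may assume that three of them have $u$–$w$ subpaths $P_1,P_2,P_3$ of length at most $(j-1)/2$. For $i\in\{2,3\}$, let $w_i$ be the first vertex of $P_1$ after $u$ that lies on $P_i$. The $u$–$w_i$ subpaths of $P_1$ and $P_i$ form a cycle shorter than $j$. This cycle therefore lies in the cell containing the first edge of $P_1$. One of the two subpaths has at least two edges, so by $(*)$ the vertex $u$ has degree two in that cell. But the cell contains the first edges of $P_1$, $P_2$ and $P_3$, a contradiction.

Now take any cycle of $G$ that is shorter than $\ell$ and contains an edge $uv$ of $H$. One of the $4\ell$ paths avoids all its other vertices. Replacing $uv$ by this path adds $j-2$ to the length, and the new cycle again contains an edge of $H$.

Write $\ell-j=i(j-2)+x$ with $i\ge 0$ and $0\le x\le j-3$. Apply Lemma 4(b) to an essential $j$-cycle of $H$, and then make $i$ replacements. The result is a $C_\ell$ in $G$. This contradiction proves the claim.

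So $S_e$ is defined for every edge $e$ of $G_{\mathcal F}$. By Lemma 4(a), we may assume that $S_e$ contains no partner of $e$. Colour the edges red or blue independently and uniformly at random. Keep a member $T$ if all its edges are red and all edges of $\bigcup_{e\in E(T)}S_e$ are blue. These two edge sets are disjoint, so $T$ is kept with probability at least $2^{-(4\ell^2+1)\binom r2}$. Hence some colouring keeps $\Omega(|\mathcal F|)$ members.

An essential $j$-cycle in the union of the kept members would be entirely red. If $e$ is its first edge to be deleted from $H$, then the cycle contains an edge of $S_e$, and that edge is blue. So there is no such cycle. ∎

### Proof of Theorem 3(a)

Let $G$ be $C_\ell$-free with $\tau$ triangles. No neighbourhood contains a path on $\ell-1$ vertices, so every $G[N(v)]$ is $\ell$-degenerate. This has two consequences.

* Any $p$ vertices of $N(v)$ span at most $\ell p$ edges.
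* $G[N(v)]$ has at most $2^\ell e(G[N(v)])$ copies of $K_{r-1}$. To see this, count each copy at its first vertex in a degeneracy ordering.

Thus $G$ has at most $3\cdot2^\ell\tau$ copies of $K_r$. It suffices to find a subgraph of girth greater than $\ell$ with $\Omega(\tau)$ edges.

Call an edge *heavy* if it lies in at least $12\ell$ triangles, and *light* otherwise. There are at most $\tau/(4\ell)$ heavy edges. If $v$ is incident with $p_v$ heavy edges, then at most $\ell p_v$ triangles have two heavy edges at $v$. So at most $\ell\sum_v p_v\le\tau/2$ triangles have two or more heavy edges.

Therefore either at least $\tau/4$ triangles have no heavy edge, or at least $\tau/4$ have exactly one. From the appropriate class, greedily choose at least $\tau/(144\ell)$ triangles, no two of which share a light edge. They form an admissible family. It has type (L) in the first case, and type (B) with the heavy edges as spines in the second.

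Apply Lemma 5, and choose one light edge from each remaining triangle. These $\Omega(\tau)$ edges are distinct and form a forest inside each cell. Every cycle they form is therefore essential, and so has length greater than $\ell$. ∎

### Two constructions

The following constructions serve both the static problem and the game. Each gives a collection of edge-disjoint subgraphs of $K_n$, called *boards*, with this property:

> $(**)$ Every cycle of length at most $\ell$ in the union of the boards lies in a single board.

**Construction I** (one-sided blow-up; compare [2, 11, 16]). Fix an integer $a\ge1$. Take a bipartite graph $B$ of girth greater than $\ell$, with parts $X$ and $Y$, having $\lfloor n/a\rfloor$ vertices and $\Omega_a(h_2(n,\ell))$ edges. One is obtained from an extremal graph by taking a random vertex subset and then a maximum cut.

Replace each $x\in X$ by its own set $A_x$ of $a$ vertices. The board of $x$ consists of all pairs inside $A_x$ and all pairs between $A_x$ and $N_B(x)$.

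To check $(**)$, note that a cycle using two boards has a vertex $y\in Y$ whose neighbours on the cycle lie in different sets $A_x$ and $A_{x'}$. If the cycle has length at most $\ell$, the rest of it projects to an $x$–$x'$ walk of length at most $\ell-2$ in $B-y$. This contradicts the girth of $B$.

**Construction II** (compare [2]). Let $q\ge3$, and take a $q$-uniform hypergraph attaining $h_q(n,\ell)$. The boards are the complete graphs on its hyperedges. They form a family of type (L), with $q$ in place of $r$. By Lemma 4(a), a shortest essential cycle gives a Berge cycle of the same length. This proves $(**)$.

### Proof of Theorem 3(b) and (c)

The upper bound in (b) follows from (a). For the lower bound, take the union of the boards in Construction I with $a=r-1$. It contains $e(B)$ copies of $K_r$. Each board has a vertex cover of size $r-1$, so its cycles have length at most $2r-2<\ell$. By $(**)$, the union is $C_\ell$-free.

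The lower bound in (c) is given by Construction II with $q=r<\ell$.

For the upper bound in (c), let $G$ be $C_\ell$-free. Suppose some edge lies in more than $r!\,(r-1)^r$ copies of $K_r$. By the sunflower lemma [6], there are $r$ of these copies whose pairwise intersections all equal one set $S$. Here $2\le s:=|S|\le r-1$.

Order $S$ cyclically and assign a different one of the $r$ copies to each of the $s$ gaps. In each gap we may insert between $0$ and $r-s$ vertices of the assigned copy. This gives cycles of every length from $s+1$ to $s(r-s+1)\ge 2r-2$. One of them has length $\ell$, a contradiction.

So every edge lies in $O(1)$ copies of $K_r$. We can therefore greedily select a constant proportion of all the copies so that they are pairwise edge-disjoint. Apply Lemma 5 to this family. The remaining cliques form an $r$-uniform hypergraph with no Berge cycle of length at most $\ell$. ∎

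## 3. Constructor's strategies

A *local strategy* is a finite strategy for Constructor on one board that works whenever Blocker claims at most one edge of that board before each of her moves there.

Local strategies on edge-disjoint boards can be run simultaneously. If Blocker has just played on a board whose strategy is unfinished, Constructor answers there. Otherwise she makes her next move on any unfinished board. When all the strategies have finished, she makes arbitrary legal moves, which cannot lower her score.

We start with the standard nested-star strategy for building cliques.

**Lemma 6.** *Let $m\ge0$ and $M\ge1$, and let $W$ be a set of $6^mM$ vertices spanning no claimed edge. Constructor has a local strategy inside $W$ that produces disjoint sets $Q,I\subseteq W$ with $|Q|=m$ and $|I|=M$ such that:*

* *she owns all edges inside $Q$ and all edges between $Q$ and $I$;*
* *every edge she claims meets $Q$;*
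* *when she finishes, no edge inside $I$ is claimed.*

*Proof.* Suppose $6u$ vertices span no claimed edge. Constructor picks one of them, $v$, and claims $3u-1$ of the $6u-1$ edges from $v$ to the others. Meanwhile Blocker claims at most $3u-1$ edges. His graph on her $3u-1$ new neighbours thus has average degree at most $2$. By Turán's theorem, it has an independent set of size $\lceil(3u-1)/3\rceil=u$.

Put $v$ into $Q$ and continue inside this independent set. After $m$ steps, let $I$ be the remaining set. ∎

### Proof of Theorem 2(b)

Use Construction II with $q=R$. On each board, Constructor follows Lemma 6 with $m=r-2$ and $M=3$, and then claims one edge inside $I$. This completes a $K_r$.

All but one of her edges on the board meet $Q$. Her cycles there therefore have length at most $2(r-2)+1<\ell$. By $(**)$, all her moves are legal. ∎

### Proof of Theorem 1

**Lemma 7.** *There are constants $a,c,c'>0$, depending only on $r$, with the following property. Let $A$ and $Y$ be disjoint sets with $|A|=a$. Let the board consist of all pairs inside $A$ and all pairs between $A$ and $Y$. Then Constructor has a local strategy that builds at least $c|Y|-c'$ copies of $K_r$ and no cycle longer than $\max\{4,4r-10\}$.*

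*Proof.* Put $m=\max\{0,2r-7\}$ and $a=12r\cdot6^m$.

*Opening.* By Lemma 6 with a single step, Constructor builds a star in $A$ with centre $v_1$ such that $2r\cdot6^m$ of its leaves span no claimed edge. She splits these leaves into equal sets $W_1$ and $W_2$, and runs Lemma 6 in both simultaneously. For $i=1,2$ she obtains, inside $W_i$, a clique $Q_i$ of size $m$ completely joined to a set $I_i$ of size $r$.

The opening takes fewer than $a^2$ moves. So the set $Y_0$ of vertices of $Y$ incident with no claimed edge of the board has size at least $|Y|-a^2$. Put $D_0=\emptyset$.

*Phases $i=1,\dots,r-1$.* Before phase $i$, every $y\in Y_{i-1}$ is joined by Constructor to $v_1,\dots,v_{i-1}$, and its set of Blocker neighbours in $A$ is exactly $D_{i-1}$.

Constructor takes a vertex $v_i\in A\setminus (D_{i-1}\cup\{v_1,\dots,v_{i-1}\})$, specified below. She claims $p=\lfloor|Y_{i-1}|/2\rfloor$ edges from $v_i$ to $Y_{i-1}$. Meanwhile Blocker claims at most $p$ edges of the board. So at least $p/2$ of her $p$ new neighbours receive at most one new Blocker edge.

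By the pigeonhole principle, at least $p/(2a+2)$ of these have the same Blocker neighbourhood $D_i\supseteq D_{i-1}$, where $|D_i\setminus D_{i-1}|\le1$. They form $Y_i$. If $p=0$, take $Y_i=\emptyset$ and $D_i=D_{i-1}$.

*Choice of the $v_i$.* The vertex $v_1$ is the centre of the star. Since $|D_1|\le1$, we may assume by symmetry that $D_1\cap W_1=\emptyset$.

For $2\le i\le r-2$, at most $2(i-2)\le 2r-8<m$ vertices of $Q_1$ lie in $D_{i-1}$ or have been chosen already. So she can take $v_i\in Q_1$. Finally, she takes $v_{r-1}\in I_1\setminus D_{r-2}$.

The vertices $v_1,\dots,v_{r-1}$ form a clique in her graph. Each vertex of $Y_{r-1}$ extends it to a $K_r$, and $|Y_{r-1}|\ge c|Y|-c'$ for suitable $c$ and $c'$.

*Cycles.* A cycle of hers that meets $W_2$ lies in $W_2\cup\{v_1\}$, so all its edges meet $Q_2\cup\{v_1\}$. All edges of any other cycle meet $Q_1\cup\{v_1,v_{r-1}\}$. Every cycle thus has length at most $2(m+2)=\max\{4,4r-10\}$. ∎

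We can now prove Theorem 1. By Theorem 3(a),
$$g(n,K_r,C_\ell)\le \mathrm{ex}(n,K_r,C_\ell)=O(h_2(n,\ell)).$$
For $(r,\ell)=(3,4)$, the matching lower bound is Wang and Yan's theorem that $g(n,K_3,C_4)=\Theta(n^{3/2})$ [16].

In every other case $\ell>\max\{4,4r-10\}$. Constructor runs the strategy of Lemma 7 on every board of Construction I. Her moves are legal by $(**)$. She builds at least $c\,e(B)-c'n$ copies of $K_r$, which is $\Omega(h_2(n,\ell))$ by (2). ∎

## 4. Blocker's strategy

We now prove Theorem 2(a). If $\ell\le r$, then $K_r$ contains $C_\ell$ and there is nothing to prove. So assume
$$r<\ell\le 2r-3.$$

Suppose Constructor has just claimed an edge $f$. A *threat* is a pair $(J,b)$ such that:

* $J$ is a 3-connected subgraph of $K_n$ with fewer than $\ell$ vertices, and $f\in E(J)$;
* $b$ is an unclaimed edge of $J$, and Constructor owns every other edge of $J$.

**Strategy.** If there is a threat, Blocker chooses one with the largest minimum degree $\delta(J)$ and claims $b$. Otherwise he plays arbitrarily.

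We will show that if Constructor builds a $K_r$ against this strategy, then the blocked threats surround it with enough of her edges to form a $C_\ell$.

### 4.1. Five lemmas on graphs

The first lemma follows Mader's method [14] for finding highly connected subgraphs.

**Lemma 8.** *Let $d\ge2$ be an integer, and put $\varphi(N)=(d+\frac12)N-\frac{d(d+2)}2$. Every graph with $N\ge d+2$ vertices and more than $\varphi(N)-1$ edges has a 3-connected subgraph of minimum degree at least $d+1$.*

*Proof.* Pass to an induced subgraph with the fewest vertices that satisfies the hypothesis, and let $N$ be its order. If $N=d+2$, the subgraph is complete, because $\varphi(d+2)=\binom{d+2}2$, and we are done.

Otherwise its minimum degree is at least $d+1$, since deleting a vertex of degree at most $d$ would preserve the hypothesis. Suppose it is not 3-connected. Then it is the union of two proper induced subgraphs of orders $N_1$ and $N_2$ with $N_1+N_2\le N+2$. The minimum degree gives $N_1,N_2\ge d+2$. By minimality, the number of edges is at most
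$$\varphi(N_1)+\varphi(N_2)-2\le\varphi(N)-1-\tfrac{d(d-2)}2\le\varphi(N)-1,$$
a contradiction. ∎

We use the following lemma of Kopylov [12]; see also [7].

> If $P$ is a path with ends $x,y$ in a 2-connected graph, then the graph has a cycle of length at least $\min\{|V(P)|,\ d_P(x)+d_P(y)\}$. Here $d_P(v)$ is the number of neighbours of $v$ on $P$.

The next proof is the saturation argument from [12].

**Lemma 9.** *Let $\Gamma$ be a 2-connected graph with at least $\ell$ vertices, and let $U$ be a clique in $\Gamma$. If every vertex outside $U$ has degree at least $\ell+1-|U|$, then $\Gamma$ has a cycle of length at least $\ell$.*

*Proof.* Suppose not. Add edges until $\Gamma$ is edge-maximal without such a cycle, and extend $U$ to a maximal clique $Q$. Then $Q\ne V(\Gamma)$, so some vertex of $Q$ is nonadjacent to some vertex outside $Q$. By edge-maximality, these two vertices are joined by a path with at least $\ell$ vertices.

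Let $P$ be a longest path with one end $x\in Q$ and the other end $y\notin Q$. All of $Q$ lies on $P$, as otherwise we could extend $P$ at $x$. Then all neighbours of $y$ lie on $P$, as otherwise we could extend $P$ at $y$. So
$$d_P(x)+d_P(y)\ge(|U|-1)+(\ell+1-|U|)=\ell,$$
and Kopylov's lemma gives a contradiction. ∎

Call a graph *$s$-completable* if it can be made complete by repeatedly joining two nonadjacent vertices whose current degrees sum to at least $s$. A *linear forest* is a vertex-disjoint union of paths. The following lemma is the closure argument of Bondy and Chvátal [4].

**Lemma 10.** *Let $H$ be an $s$-completable graph on $N\ge3$ vertices. Let $F$ be a linear forest on $V(H)$, not necessarily contained in $H$, with $N+e(F)\le s$. Then $H\cup F$ has a Hamilton cycle containing $F$.*

*Proof.* The complete graph has such a cycle. Remove the added edges in reverse order. Suppose the edge $uv$ being removed lies on the current cycle and is not in $F$. Write the rest of the cycle as $u=w_1,\dots,w_N=v$.

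At least $s-(N-1)>e(F)$ indices $i$ have both $uw_{i+1}$ and $w_iv$ as edges. Choose one with $w_iw_{i+1}\notin F$. Replace $uv$ and $w_iw_{i+1}$ by $uw_{i+1}$ and $w_iv$. ∎

The last two lemmas let us pass from a long cycle to a cycle of length exactly $\ell$. An *$X$-ear* is a path with two distinct ends in $X$, at least one internal vertex, and no internal vertex in $X$. Its *size* is its number of internal vertices.

**Lemma 11.** *Let $J$ be 3-connected, let $b\in E(J)$, let $V(J)$ be partitioned into $X$ and $Z$, and let $t\ge1$. If $J-b$ has an $X$-ear of size at least $t$, then it has one of size between $t$ and $t+1+|Z|/2$.*

*Proof.* Let $P=z_0z_1\dots z_{m+1}$ be an $X$-ear of $J-b$ with the least size $m\ge t$. Suppose $m>t+1+|Z|/2$. Since $|Z|\ge m$, we have $m>2t+2$. Partition $X\cup V(P)$ into
$$L=(X\setminus\{z_{m+1}\})\cup\{z_1,\dots,z_{t-1}\},\quad M=\{z_t,\dots,z_{m+1-t}\},\quad L'=\{z_{m+2-t},\dots,z_{m+1}\}.$$

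A *bridge* is one of the following.

* A component of $(J-b)-(X\cup V(P))$. Its *attachments* are its neighbours in $X\cup V(P)$ in the graph $J-b$. Its *weight* is its number of vertices.
* An edge of $J-b$, not on $P$, with both ends in $X\cup V(P)$. Its attachments are its ends, and its weight is zero.

The weights sum to $|Z|-m$.

Consider a bridge with an attachment in $M$. Let $z_p$ and $z_q$ be its first and last attachments in $M$. Say that the bridge *covers*:

* $z_t,\dots,z_{q-1}$, if it has an attachment in $L$;
* $z_{p+1},\dots,z_{m+1-t}$, if it has an attachment in $L'$ but none in $L$;
* $z_{p+1},\dots,z_{q-1}$, otherwise.

If the bridge covers any vertex, reroute $P$ through it. In the three cases the detour runs from $L$ to $z_q$, from $z_p$ to $L'$, and from $z_p$ to $z_q$, respectively. If the detour starts in $X$, the new ear starts there.

The new ear omits all vertices covered by the bridge, and the number of vertices it gains is at most the weight of the bridge. It still contains $z_1,\dots,z_t$ or $z_{m+1-t},\dots,z_m$, so its size is at least $t$. By the minimality of $m$, the number of vertices a bridge covers is at most its weight.

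Hence at least $(m-2t+2)-(|Z|-m)>4$ vertices of $M$ are covered by no bridge. Let $u_1,\dots,u_5$ be five of them, in order along $P$. For $(i,j)\in\{(1,3),(3,5),(1,5)\}$, let $S_{ij}$ consist of the vertices of $P$ strictly between $u_i$ and $u_j$, together with the vertices of all component bridges attached to them.

A bridge with an attachment strictly between $u_i$ and $u_j$ has all its attachments on the subpath from $u_i$ to $u_j$. Otherwise it would cover $u_i$ or $u_j$. Thus, in $J-b$, the pair $\{u_i,u_j\}$ separates the nonempty set $S_{ij}$ from all remaining vertices, which include $z_0$. Since $J$ is 3-connected, $b$ has exactly one end in $S_{ij}$.

But $S_{13}$ and $S_{35}$ are disjoint subsets of $S_{15}$. So both ends of $b$ lie in $S_{15}$, a contradiction. ∎

**Lemma 12.** *Suppose a graph contains an $r$-vertex clique $K$ and a cycle through all of $K$ whose length is between $\ell$ and $\ell+r-2$. Then it contains $C_\ell$.*

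*Proof.* The $K$-ears on the cycle have total size between $\ell-r$ and $\ell-2$. Choose an inclusion-minimal subfamily of total size at least $\ell-r$. Suppose it has $q$ ears and total size $\ell-r+x$. Then $0\le x\le r-2$, and by minimality each of its ears has size at least $x+1$. Also $q\le\ell-r<r$, so the pairs of ends of these ears form a linear forest on $K$.

We claim that these ends occupy at most $r-x$ vertices. This is clear if $x=0$ or $q=1$. Otherwise $q(x+1)\le\ell-r+x\le r-3+x$, so
$$r\ge(q-1)x+q+3\ge x+2q+1,$$
which proves the claim.

Choose $r-x$ vertices of $K$ that include all the ends. Use edges of $K$ to link these vertices and the chosen ears into one cycle. Its length is $(r-x)+(\ell-r+x)=\ell$. ∎

### 4.2. Proof of Theorem 2(a)

Let Blocker follow the strategy above. Suppose that Constructor's final graph $G$ contains an $r$-vertex clique $K$. We find a $C_\ell$ in $G$, contrary to the rules.

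Call a vertex set $U\supseteq K$ of size $r+s$ *good* if $G[U]$ has at most $s(s+1)$ non-edges and is $(2r-3)$-completable. The set $K$ is good. Let $U$ be a largest good set with fewer than $\ell$ vertices, and put
$$N=|U|=r+s,\qquad d=r-2-s.$$
Since $s\le\ell-1-r\le r-4$, we have $d\ge2$. Also
$$N-d=2s+2,\qquad N+d=2r-2.\tag{3}$$

**Step 1: some blocked threat leaves $U$.** Call an edge of $G[U]$ *answered* if Blocker claimed an edge inside $U$ immediately after it was played. Blocker owns at most $s(s+1)$ edges inside $U$. By (3), the number of unanswered edges of $G[U]$ is therefore at least
$$\binom N2-2s(s+1)=\binom N2-\frac{(N-d)(N-d-2)}2=\varphi(N).$$
By Lemma 8, the unanswered edges contain a 3-connected graph $J_0$ with $\delta(J_0)\ge d+1$.

Let $f$ and $f_0$ be the second-to-last and last edges of $J_0$ that Constructor claimed. Just after she claimed $f$, the pair $(J_0,f_0)$ was a threat. So Blocker chose a threat $(J,b)$ with $f\in E(J)$ and $\delta(J)\ge d+1$.

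Since $f$ is unanswered, $b$ is not inside $U$. Thus $Z=V(J)\setminus U$ is nonempty. We have $J-b\subseteq G$, and every vertex of $J-b$ has degree at least $d$. Both ends of $f$ lie in $U$, so
$$p:=|Z|\le\ell-3\le 2r-6.\tag{4}$$

**Step 2: $U\cup Z$ is good.** Each vertex of $Z$ has at most $N+p-1-d=2s+1+p$ non-neighbours in $G[U\cup Z]$. So this graph has at most
$$s(s+1)+p(2s+1+p)=(s+p)(s+p+1)$$
non-edges.

To complete it, first complete $U$. Every pair $u\in U$, $z\in Z$ then has degree sum at least $N-1+d=2r-3$, so all such pairs can be joined. After that, all vertices of $Z$ have degree at least $r$, so they can be joined to each other.

Hence $U\cup Z$ is good. By the choice of $U$, we have $|U\cup Z|\ge\ell$.

**Step 3: ears of controlled total size.** Let $\Gamma$ be the union of $J-b$ and the complete graph on $U$. Both graphs are 2-connected and they share at least two vertices, so $\Gamma$ is 2-connected. Each vertex of $Z$ has degree at least $d=2r-2-N\ge\ell+1-N$. By Lemma 9, $\Gamma$ has a cycle $C$ of length at least $\ell$.

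Since $|V(J)|<\ell$, the cycle $C$ contains a vertex $u\in U\setminus V(J)$. Then $C-u$ is a path with both ends in $U$. The $U$-ears on this path lie in $J-b$, and their pairs of ends form a linear forest. Their total size is at least $t:=\ell-N$, where $1\le t\le r-3$.

Choose an inclusion-minimal subfamily of these ears with total size at least $t$. It has at most $t$ ears.

* If it has two or more ears, minimality bounds its total size by $2(t-1)\le t+r-2$.
* If it has one ear, apply Lemma 11 with $X=V(J)\cap U$. By (4), we may replace the ear by one of size between $t$ and $t+r-2$.

In both cases we obtain at most $t$ internally disjoint $U$-ears in $G$, with total size between $t$ and $t+r-2$. Their pairs of ends form a linear forest $F$ on $U$.

**Step 4: closing the cycle.** We have $N+e(F)\le N+t=\ell\le2r-3$. By Lemma 10, $G[U]\cup F$ has a Hamilton cycle containing $F$. Replace each edge of $F$ by its ear. This gives a cycle of $G$ through all of $K$, with length between $\ell$ and $\ell+r-2$. By Lemma 12, $G$ contains $C_\ell$, which is the required contradiction. ∎
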